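\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BPS}{\mathsf{BPSPACE}_\infty}
\newcommand{\BPLi}{\mathsf{BPL}_\infty}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NSPACE}{\mathsf{NSPACE}}
\newcommand{\SPACE}{\mathsf{SPACE}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Est}{\textsc{Estimate}}
\newcommand{\Rfn}{\textsc{Refine}}

\title{A Tight Hierarchy for Monte Carlo Space}
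\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S(n)\ge\log n$ be space constructible. Let $\BPS[S]$ be the class of languages decided with bounded error by probabilistic machines that use space $O(S)$ and any amount of time. This is Gill's original model of probabilistic space, also known as Monte Carlo space. We prove that:
\begin{enumerate}
\item Some language in $\BPS[S]$ is not decided by any bounded-error machine that uses space $o(S)$.
\item The class $\BPLi=\BPS[\log n]$ has a complete language, and this language is also hard for the promise version of the class.
\end{enumerate}
Earlier hierarchy theorems needed a polynomial gap between the two space bounds, or advice. The recent proof that $\mathsf{L}=\mathsf{BPL}$ concerns polynomial-time machines and does not cover $\BPLi$, which contains $\NL$. Both of our results come from a probabilistic logspace algorithm that, given any directed graph, outputs one canonical estimate of the probability that a random walk ever reaches a target.

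We also prove that $\BPS[S]\subseteq\NSPACE[S^2/\log S]$. To our knowledge, this is the first improvement on the $O(S^2)$ bound for nondeterministic simulation that follows from the work of Jung (1981) and of Borodin, Cook and Pippenger (1983).
\end{abstract}

\section{Introduction}

When Gill defined probabilistic space complexity~\cite{Gil77}, he put no limit on the running time. A machine with $2^{O(S)}$ configurations can then wait for an event whose probability is doubly exponentially small in $S$, and Gill used this to simulate nondeterminism. Together with the simulations of Jung~\cite{Jun81} and of Borodin, Cook and Pippenger~\cite{BCP83}, this gives
\begin{equation}\label{eq:known}
\NSPACE[S]\subseteq\BPS[S]\subseteq\SPACE[S^2].
\end{equation}

Does slightly more space make these machines more powerful? The question goes back at least to Karpinski and Verbeek~\cite{KV87}. By padding, \eqref{eq:known} separates space bounds that are polynomially far apart, such as $\log n$ and $\log^{1+\eps}n$. Direct diagonalization meets a familiar obstacle. The diagonal machine must simulate machines that accept with probability close to $1/2$, and then it does not have bounded error itself.

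One could try to estimate the acceptance probability and round the estimate to a grid. This gives a stable answer unless the probability lies near a boundary between two cells. Among polynomially many shifts of the grid, most avoid this problem. But the machine has to choose the \emph{same} shift in almost every run, and deciding from samples whether a number is near a boundary is again a task with borderline cases.

We replace this statistical decision by an exact one. We arrange polynomially many real numbers associated with the computation in a sequence of levels, with two properties. Each number can be estimated directly by sampling. And from coarse approximations of the first $t$ levels, one can compute \emph{without error} a much finer approximation of the next level. Once a shift is known to be safe for the first $t$ levels, their rounded values form a fixed string, which sampling reproduces reliably. The test for the next level is a deterministic function of that string, so it has no borderline cases. This leads to a hierarchy theorem with the same gap as the deterministic one.

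\begin{theorem}\label{thm:hier}
Let $S(n)\ge\log n$ be space constructible. There is a language in $\BPS[S]$ that is not decided by any bounded-error probabilistic machine using space $o(S(n))$, whatever its running time.
\end{theorem}

For example, bounded-error machines decide more languages in space $\log n\cdot\log\log n$ than in space $O(\log n)$. The same algorithm removes the promise from the natural complete problem.

\begin{theorem}\label{thm:complete}
There is a language in $\BPLi$ to which every promise problem solvable by a bounded-error logspace machine, with any running time, reduces by a deterministic logspace many-one reduction. In particular, $\BPLi$ has a complete language, and every such promise problem extends to a language in $\BPLi$.
\end{theorem}

The main technical difficulty is the running time. When the walk on the configuration graph takes exponentially many steps, the linear system for its acceptance probability can have exponential condition number, so error reduction cannot be applied to that system with $O(\log n)$ bits of precision. We work instead with the nonlinear recurrence that eliminates one configuration at a time. In logarithmic coordinates, every composition of its steps has first and second derivatives bounded by $1$, for every graph.

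Our last result narrows the gap in \eqref{eq:known} when the simulating machine is nondeterministic.

\begin{theorem}\label{thm:sim}
Let $S(n)\ge\log n$ be space constructible. Then $\BPS[S]\subseteq\NSPACE[S^2/\log S]$. In particular, $\BPLi\subseteq\NSPACE[\log^2n/\log\log n]$.
\end{theorem}

A deterministic simulation with this bound would improve Savitch's theorem. We do not settle whether $\BPLi=\NL$, and Theorem~\ref{thm:sim} is only a first step on that question.

\subsection{Related Work}

Saks~\cite{Sak96} surveys the models of probabilistic space. Kinne and van Melkebeek~\cite{KM10} proved tight space hierarchies for bounded-error machines that receive one bit of advice. For machines limited to time $2^{O(S)}$, the advice is unnecessary by the recent theorem $\mathsf{L}=\mathsf{BPL}$~\cite{Ope26}. Small-space algorithms for random walks, such as~\cite{SZ99,AKM20,Yan26}, assume a bound on the length of the walk or on a condition number. For quantum machines with no time bound, Le Gall, Nishimura and Yakary{\i}lmaz~\cite{LNY21} showed that bounded-error logspace equals the unbounded-error class $\mathsf{PL}$, which has complete problems. No such equality is known classically.

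Algorithms with a canonical output are called pseudodeterministic~\cite{GG11}. In the time-bounded setting, it is known that pseudodeterministic estimates of acceptance probabilities would imply hierarchy theorems~\cite{LOS21,DPVV22}. Rounding with a random shift is due to Saks and Zhou~\cite{SZ99}, and we use it in both parts of the paper. Grossman and Liu~\cite{GL19} gave logspace algorithms whose output is reproducible once $O(\log n)$ random bits are fixed. Testing a candidate random string layer by layer appears in~\cite{Nis93,CH20,PRZ23}. Error reduction by Richardson iteration was brought to small space in~\cite{AKM20} and combined with rounding in~\cite{CDST23,PP23}. Our refinement step updates a solution together with its inverse Jacobian, as in Ulm's variant of Newton's method~\cite{Ulm67}. The elimination recurrence is due to Grassmann, Taksar and Heyman~\cite{GTH85}, and O'Cinneide~\cite{OCi93} analyzed its entrywise stability. We compare tiny probabilities by racing them, as Freivalds did~\cite{Fre81}.

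The proof of Theorem~\ref{thm:sim} reduces approximate counting to nondeterministic queries, in the spirit of Stockmeyer~\cite{Sto83}. It replaces sums by randomly rescaled maxima, as in precision sampling~\cite{AKO11}. It also uses a random vertex set to cut long paths~\cite{UY91}, and eliminates blocks of vertices that the walk leaves quickly, as Laplacian solvers do~\cite{CKK18}.

\section{Preliminaries}

We write $\log$ for the binary logarithm and $\ln$ for the natural logarithm.

\begin{definition}
A language is in $\BPS[S]$ if some Turing machine that tosses fresh fair coins, and uses $O(S(n))$ work space on every computation path, accepts members with probability at least $2/3$ and non-members with probability at most $1/3$.
\end{definition}

The machines that we simulate need not halt. The probabilistic machines that we construct halt with probability $1$. So our results hold whether or not such halting is required.

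\begin{definition}
An \emph{instance} $G$ is a directed multigraph with two distinct vertices $s$ and $\acc$. Let $h(G)$ be the probability that a walk from $s$, which follows uniformly random out-edges and stops at sinks, ever visits $\acc$. Let $N$ be the least power of two that exceeds the number of vertices, the number of edges, and a large absolute constant.
\end{definition}

\begin{definition}
A \emph{network} has a set $V$ of \emph{inner} vertices, a set $T=\{\acc,\rej\}$ of terminals, and weights $a(u,v)\ge0$ for $u\in V$ and $v\in(V\cup T)\setminus\{u\}$. Every inner vertex must have a path of positive-weight edges to $T$. The walk moves from $u$ to $v$ with probability $a(u,v)/\sum_wa(u,w)$ and stops in $T$. Let $h_a(u)$ be the probability that the walk from $u$ stops at $\acc$.
\end{definition}

With an oracle for directed reachability, we turn an instance into a network in logspace. If $s$ cannot reach $\acc$, then $h(G)=0$ and our algorithms output $0$. Otherwise, merge all vertices that cannot reach $\acc$ into a new vertex $\rej$, delete self-loops and edges out of $T$, and let $a(u,v)$ be the number of edges from $u$ to $v$. The network has at most $N$ vertices, and $h_a(s)=h(G)$.

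\begin{proposition}[\cite{Gil77,Imm88,Sze88}]\label{prop:reach}
Directed reachability is decided by a probabilistic logspace machine that halts with probability $1$ and never errs.
\end{proposition}

Indeed, reachability and its complement are both in $\NL$. Run the two polynomial-time nondeterministic machines repeatedly, with random choices, until one accepts.

A \emph{forest on} a set $U\subseteq V$ chooses one out-edge for each vertex of $U$ without creating a cycle. Its weight is the product of the weights of its edges. Following these edges from $y\in U$ leads to a vertex outside $U$, called the \emph{root} of $y$.

\begin{proposition}[{Forest formula, \cite[Chapter 6, \S3]{FW98}}]\label{prop:forest}
Let $y\in U\subseteq V$. The first vertex outside $U$ on the walk from $y$ has the same distribution as the root of $y$ in a forest on $U$ chosen with probability proportional to its weight.
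\end{proposition}

We often store a positive number by its logarithm, which has magnitude $\poly(N)$ and $O(\log N)$ fractional bits. Products, quotients and sums of $\poly(N)$ such numbers can be computed to relative error $N^{-c}$ in space $O(\log N)$, for any constant $c$. For a sum, first divide all terms by the largest one.

\section{Canonical Estimates of Hitting Probabilities}

Theorems~\ref{thm:hier} and~\ref{thm:complete} follow from the next statement, which makes no assumption on the instance.

\begin{theorem}\label{thm:canon}
There are a function $\hat h$ and a probabilistic logspace machine such that, for every instance $G$, we have $|\hat h(G)-h(G)|\le1/N$, and the machine halts with probability $1$ and outputs $\hat h(G)$ with probability at least $1-1/N$.
\end{theorem}

The proof has four parts. We define the levels, estimate them by sampling, refine them deterministically, and then certify a shift. Reachability queries are answered by Proposition~\ref{prop:reach} throughout.

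\subsection{Eliminating One Vertex at a Time}

Number the inner vertices $1,\ldots,n$ with $s=n$, and let $a_0=a$. For $1\le t\le n-1$, define weights $a_t$ with inner vertices $t+1,\ldots,n$ by
\begin{equation}\label{eq:gth}
a_t(u,v)=a_{t-1}(u,v)+\frac{a_{t-1}(u,t)\,a_{t-1}(t,v)}{\sum_wa_{t-1}(t,w)}\qquad(v\ne u).
\end{equation}
The walk in $a_t$ is the walk in $a_{t-1}$ with the visits to $t$ deleted and consecutive repetitions merged. So $a_t$ is a network, and $h_{a_t}(s)=h(G)$. By induction, for $i\le t$,
\begin{equation}\label{eq:multi}
a_t(u,v)=\sum_ya_i(u,y)\cdot\Pr\big[\text{the first vertex outside $\{i+1,\ldots,t\}$ on the $a_i$-walk from $y$ is $v$}\big].
\end{equation}
Here the first vertex is $y$ itself if $y$ is already outside the set.

Let $E_t$ be the set of pairs $e=(u,v)$ with $a_t(e)>0$. By \eqref{eq:multi}, membership in $E_t$ is a reachability question. Put $x_t=(\ln a_t(e))_{e\in E_t}$. Formula~\eqref{eq:multi} applies to any positive weights on $E_i$, and the support of the result is always $E_t$. It therefore defines a smooth map
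\[
\Phi_{t,i}:\mathbb{R}^{E_i}\to\mathbb{R}^{E_t}\qquad\text{with}\qquad\Phi_{t,i}(x_i)=x_t.
\]
Write $\Phi_t=\Phi_{t,t-1}$. Let $J_{t,i}$ be the Jacobian matrix of $\Phi_{t,i}$ at $x_i$, and let $D_t=J_{t,t-1}$. The chain rule gives $J_{t,i}=D_t\cdots D_{i+1}$, and $J_{t,t}=I$.

\begin{lemma}\label{lem:smooth}
Every first and second partial derivative of every coordinate of $\Phi_{t,i}$ has absolute value at most $1$, at every point.
\end{lemma}
\begin{proof}
Let $U=\{i+1,\ldots,t\}$. Let $F$ be the total $a_i$-weight of the forests on $U$, and $F_{y,v}$ the weight of those in which $y$ has root $v$. By \eqref{eq:multi} and Proposition~\ref{prop:forest},
\[
a_t(u,v)=\frac{a_i(u,v)F+\sum_{y\in U}a_i(u,y)F_{y,v}}{F}.
\]
Since $u\notin U$, the numerator and denominator are multilinear polynomials in the weights $a_i(e)$, with nonnegative coefficients. For such a polynomial $P$, choose a monomial with probability proportional to its contribution. Then $\partial\ln P/\partial x_i(e)$ is the probability that it contains $a_i(e)$, so it lies in $[0,1]$. Each second derivative of $\ln P$ is a covariance of two such events, so it lies in $[-1/4,1/4]$. Subtracting the derivatives for the denominator from those for the numerator proves the lemma.
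\end{proof}

\begin{definition}
For $0\le t\le n-1$, \emph{level $t$} is the list $Y_t$ of all entries of $x_t,J_{t,0},\ldots,J_{t,t-1}$.
\end{definition}

The levels have at most $N^7$ entries in total, each of magnitude at most $N\ln N$.

\subsection{Estimating a Level by Sampling}

\begin{lemma}\label{lem:est}
For every constant $c\ge1$ there is a probabilistic logspace algorithm \Est{} that halts with probability $1$ and, given $G$ and the name of an entry of some $Y_t$, outputs that entry to within $N^{-c}$ with probability at least $1-N^{-c}$.
\end{lemma}
\begin{proof}
First consider a logspace experiment that halts with probability $1$ and succeeds with probability $p\ge2^{-N^3}$. For $0\le j\le N^3$, repeat the following until the first success. Toss a coin; on heads run the experiment, and on tails run a trial that succeeds with probability $2^{-j}$. The first success comes from the experiment with probability
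\[
f_j=\frac{p}{p+2^{-j}}.
\]
With polynomially many repetitions we estimate $f_j$ to within any $\delta=1/\poly(N)$. Take the first $j$ whose estimate lies in $[1/4,3/4]$. If all estimates are accurate, such a $j$ exists, since $f_j\in[1/3,1/2]$ for $j=\lfloor\log(1/p)\rfloor$. Then $\ln p=-j\ln2+\ln\big(f_j/(1-f_j)\big)$ is known to within $O(\delta)$. If no $j$ is found, output $0$. Thus we can estimate $\ln p$ with any inverse-polynomial error and failure probability.

By \eqref{eq:multi} with $i=0$, we have $a_t(u,v)=p\cdot\sum_wa(u,w)$. Here $p$ is the probability that the walk from $u$ is at $v$ at its first positive time outside $\{1,\ldots,t\}$. If $(u,v)\in E_t$, then $p\ge N^{-N}$. This handles the entries of $x_t$.

For the entry $J_{t,i}(e',e)$ we use a finite difference. Let $\eta=N^{-c}$. From an estimate of $x_i(e)$, choose and store a power of two $\theta\le1$ with
\[
\eta/4\le\theta/a_i(e)\le\eta.
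\]
This is possible because $a_i(e)\le N$. Let $a'$ be the \emph{original} network with $\theta$ added to $a(e)$. Both ends of $e$ lie outside $\{1,\ldots,i\}$. So by \eqref{eq:multi}, $a'_i$ differs from $a_i$ only in the entry $e$, which increases by $\theta$. Put $\zeta=x'_i(e)-x_i(e)\in[\eta/8,\eta]$. By Lemma~\ref{lem:smooth}, the quotient
\[
\frac{x'_t(e')-x_t(e')}{\zeta}
\]
has absolute value at most $1$ and is within $\eta/2$ of $J_{t,i}(e',e)$. Estimating each of the four logarithms in it to within $\eta^2/100$ adds an error of less than $\eta/2$.

To take a step in $a'$, choose uniformly among the original out-edges and the new edge, if it is present. Keep the new edge with probability $\theta$, and otherwise choose again. The probabilities that we estimate in $a'$ are at least $(N+1)^{-N}$. Adding an edge to a network leaves a network, so all experiments halt with probability $1$ even after an inaccurate estimate.
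\end{proof}

\subsection{Deterministic Refinement}

The next lemma extends an approximation by one level and nearly squares its error. This is why the levels include the Jacobians.

\begin{lemma}\label{lem:refine}
There is an absolute integer constant $c_0$ with the following property. For every constant $c$ and $\eps=N^{-c}$, there is a deterministic logspace algorithm \Rfn{} with a reachability oracle that, given $G$, $t$ and approximations of all entries of $Y_0,\ldots,Y_{t-1}$ to within $\eps$, outputs all entries of $Y_t$ to within $N^{c_0}\eps^2$.
\end{lemma}
\begin{proof}
The entries of $Y_0=x_0$ are logarithms of known integers, so assume $t\ge1$. Let $\|\cdot\|$ be the largest absolute value of an entry. Write $\alpha\lesssim\beta$ if $\alpha\le N^{O(1)}\beta$, with an exponent that does not depend on $c$.

Denote the given approximations by $\tilde x_j$ and $\tilde J_{j,i}$, with $\tilde J_{j,j}=I$. Extend them to level $t$ by
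\[
\tilde x_t=\Phi_t(\tilde x_{t-1}),\qquad\tilde J_{t,i}=D\Phi_t(\tilde x_{t-1})\,\tilde J_{t-1,i}\quad(i<t),
\]
where $D\Phi_t$ is the Jacobian of $\Phi_t$. Stack $x_0,\ldots,x_t$ into one vector $x$. Let $J$ be the block lower triangular matrix with blocks $J_{j,i}$, and define $\tilde x$ and $\tilde J$ in the same way. By Lemma~\ref{lem:smooth},
\[
\|J\|\le1,\qquad\|x-\tilde x\|\lesssim\eps,\qquad\|J-\tilde J\|\lesssim\eps.
\]
Let $K$ have identity blocks on the diagonal, the block $-D_j$ in position $(j,j-1)$, and zeros elsewhere. The chain rule says that $J=K^{-1}$.

We first improve $\tilde x$. Compute the residual vector $r$ given by
\[
r_0=x_0-\tilde x_0,\qquad r_j=\Phi_j(\tilde x_{j-1})-\tilde x_j\quad(1\le j\le t).
\]
Expanding $\Phi_j$ around $x_{j-1}$ and using the bound on second derivatives, we get $r=K(x-\tilde x)+q$ with $\|q\|\lesssim\eps^2$. In particular $\|r\|\lesssim\eps$. Hence $\hat x=\tilde x+\tilde Jr$ satisfies
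\[
\|\hat x-x\|=\|Jq+(\tilde J-J)r\|\lesssim\eps^2.
\]

We now improve $\tilde J$. Form $\hat K$ like $K$, with $D\Phi_j(\hat x_{j-1})$ in place of $D_j$. Lemma~\ref{lem:smooth} gives $\|\hat K-K\|\lesssim\eps^2$. Let $\hat J=2\tilde J-\tilde J\hat K\tilde J$. Since $J=K^{-1}$,
\[
J-\hat J=(J-\tilde J)K(J-\tilde J)+\tilde J(\hat K-K)\tilde J,
\]
so $\|J-\hat J\|\lesssim\eps^2$. Output the entries of $\hat x$ and $\hat J$ that belong to level $t$.

By \eqref{eq:gth}, each $\Phi_j$ and its Jacobian can be evaluated to any inverse-polynomial additive error in logspace. The algorithm is a composition of a constant number of such evaluations and matrix operations, so it runs in logspace. Carrying out each of them to within $\eps^2$ adds an error $\lesssim\eps^2$.
\end{proof}

\subsection{Certifying a Shift}

Fix $\Omega=N^8$ and $\eps=N^{-c_0-8}$, so that the error of \Rfn{} is at most $\eps/\Omega$.

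\begin{definition}
A \emph{shift} is a number $\omega\in\{0,1/\Omega,\ldots,1-1/\Omega\}$. The \emph{$\omega$-rounding} of $z$ is $\eps\lfloor z/\eps+\omega\rfloor$. We call $z$ \emph{$b$-safe} for $\omega$ if the distance from $z/\eps+\omega$ to the integers exceeds $b/\Omega$.
\end{definition}

Rounding changes a number by less than $\eps$. If $z$ is $b$-safe, $b\ge1$ and $|z-z'|\le\eps/\Omega$, then $z'$ is $(b-1)$-safe and has the same rounding. A fixed $z$ is $b$-safe for all but at most $2b+1$ shifts.

Let $R_t^\omega$ be the entrywise $\omega$-rounding of the true list $Y_t$. Say that $\omega$ \emph{passes at $t$} if every entry of $\Rfn(G,t,R_0^\omega,\ldots,R_{t-1}^\omega)$ is $2$-safe for $\omega$. This property depends only on $G$, $t$ and $\omega$.

\begin{lemma}\label{lem:shift}
If $\omega$ passes at $t$, then every entry of $Y_t$ is $1$-safe for $\omega$. Some shift passes at every $t$.
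\end{lemma}
\begin{proof}
For every shift, the lists $R_j^\omega$ are within $\eps$ of the true lists. So the output of \Rfn{} is within $\eps/\Omega$ of $Y_t$, which gives the first statement. For the same reason, $\omega$ passes at every $t$ if all entries of all levels are $3$-safe for $\omega$. This excludes at most $7N^7<\Omega$ shifts.
\end{proof}

\begin{algorithm}[ht]
\caption{\textsc{Canonical}$(G)$}\label{alg:canon}
\DontPrintSemicolon
\For{each shift $\omega$, in increasing order}{
  \For{$t=0,\ldots,n-1$}{
    Run $\Rfn(G,t,R_0^\omega,\ldots,R_{t-1}^\omega)$. Whenever it reads an entry of some $R_j^\omega$, call \Est{} with accuracy $\eps/\Omega$ and supply the $\omega$-rounding of the result.\;
    If some output entry is not $2$-safe for $\omega$, go to the next shift.\;
  }
  In the same way, obtain the roundings $\alpha$ of $x_{n-1}(s,\acc)$ and $\beta$ of $x_{n-1}(s,\rej)$. Take $\beta=-\infty$ if $(s,\rej)\notin E_{n-1}$.\;
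  \Return{$1/(1+\exp(\beta-\alpha))$, evaluated to within $\eps$ by a fixed routine.}
}
\Return{$0$.}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:canon}]
Run Algorithm~\ref{alg:canon}, and suppose that every call to \Est{} is accurate. The algorithm reads an entry of $R_j^\omega$ only after finding that $\omega$ passes at $j$. By Lemma~\ref{lem:shift}, the true entry is then $1$-safe, so every accurate estimate of it has the correct rounding. By induction on $t$, each run of \Rfn{} receives exactly the lists $R_0^\omega,\ldots,R_{t-1}^\omega$.

The algorithm therefore stops at the least shift that passes at every $t$, and it returns a number that depends only on $G$. Call this number $\hat h(G)$. The only inner vertex of $a_{n-1}$ is $s$, so
\[
h(G)=\frac{a_{n-1}(s,\acc)}{a_{n-1}(s,\acc)+a_{n-1}(s,\rej)}.
\]
Since the two logarithms are known to within $\eps$, we get $|\hat h(G)-h(G)|\le2\eps\le1/N$.

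Outside its subroutine calls, the algorithm is a deterministic logspace machine. So an accurate run makes at most $N^{c_1}$ steps and calls, where $c_1$ does not depend on the failure probability of \Est{}. We stop any run that exceeds this bound, and we give each call failure probability at most $N^{-c_1-1}$. A union bound finishes the analysis of the error.

Finally, \Est{} works directly on $G$ and never calls \Rfn{}. The nesting depth is therefore constant, and the space is $O(\log N)$.
\end{proof}

\subsection{Putting It All Together}

The \emph{configuration graph} of a machine on an input has two out-edges at each non-halting configuration, one for each outcome of the coin. Add a vertex $s$ with an edge to the initial configuration, and a vertex $\acc$ with an edge from each accepting configuration. For this instance, $h(G)$ is the acceptance probability.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
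The language $\{G:\hat h(G)\ge1/2\}$ is in $\BPLi$ by Theorem~\ref{thm:canon}. Given a logspace machine for a promise problem, map each input to its configuration graph. On the promise, $h(G)\ge2/3$ or $h(G)\le1/3$. As $1/N<1/6$, the reduction is correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
Consider inputs $w=\langle M\rangle10^j$, where $M$ is a probabilistic machine. Let $G_w$ be the configuration graph of $M$ on $w$, restricted to configurations that can be encoded in $S(|w|)$ bits apart from the position of the input head. Edges to other configurations lead to a rejecting sink. This graph has size $2^{O(S(|w|))}$ and can be produced in space $O(S(|w|))$, with constants independent of $M$.

Let $\mathcal{L}$ consist of the inputs of this form with $\hat h(G_w)<1/2$. By Theorem~\ref{thm:canon}, $\mathcal{L}\in\BPS[S]$. Suppose that $M$ decides $\mathcal{L}$ with bounded error in space $o(S)$. For large $j$, all configurations that $M$ reaches on $w=\langle M\rangle10^j$ belong to $G_w$, so $h(G_w)$ is its acceptance probability. If $w\in\mathcal{L}$, then $h(G_w)\ge2/3$, so $\hat h(G_w)>1/2$ and $w\notin\mathcal{L}$. If $w\notin\mathcal{L}$, then $h(G_w)\le1/3$, so $\hat h(G_w)<1/2$ and $w\in\mathcal{L}$. Both cases are contradictory.
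\end{proof}

\section{Subquadratic Nondeterministic Simulation}

We say that a nondeterministic machine \emph{computes} a function if it has an accepting path on every input, and prints the value of the function on every accepting path.

\begin{theorem}\label{thm:nspace}
A nondeterministic machine using space $O(\log^2N/\log\log N)$ computes, for every instance $G$, a number within $1/N$ of $h(G)$.
\end{theorem}

Let $\lambda$ be the largest power of two with $\lambda\le(\log N)^{1/4}$, and let $k=\lambda^2$. We may assume $\lambda\ge100$. The algorithm works in rounds. Each round adds $O(\log N)$ to the space and divides the expected number of vertices by about $\lambda$. It has three steps:
\begin{enumerate}
\item[(a)] Skip over the time that the walk spends in small traps.
\item[(b)] Keep a random subset of the vertices, and ignore long excursions between them.
\item[(c)] Sum the short excursions by reachability queries.
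\end{enumerate}
Step (c) needs a seed of up to $O(\log^{3/2}N)$ bits, which all rounds share. At the end we enumerate all random choices.

\subsection{Preliminaries}

A function is \emph{$\NL$-computable} if a nondeterministic machine computes it in space $O(\log N)$. The answer to a reachability query is $\NL$-computable~\cite{Imm88,Sze88}. A chain of $d$ such functions, taken from a fixed finite list and with intermediate values of length $\poly(N)$, is computed in nondeterministic space $O(d\log N)$. To read a bit of an intermediate value, rerun the machine that produces it, and reject if that run rejects.

Fix $M=N^5$. A \emph{short number} is $0$ or $2^{j/M}$ for an integer $j$ with $|j|\le N^{70}$. We write $z'\approx_\delta z$ if $2^{-\delta}z\le z'\le2^\delta z$, and use this notation entrywise for matrices. In a network, let $g_u(v)$ be the probability that the walk from $v$ reaches $T$ without visiting $u$.

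\begin{lemma}\label{lem:perturb}
Let $a$ be a network with at most $N$ vertices.
\begin{enumerate}
\item If $a'\approx_\delta a$, then $h_{a'}(s)\approx_{2N\delta}h_a(s)$.
\item Suppose that $0\le a'\le a$ and that
\[
\Delta:=\sum_{u\in V}\frac{\sum_v\big(a(u,v)-a'(u,v)\big)g_u(v)}{\sum_va(u,v)g_u(v)}<1.
\]
Then $a'$ is a network, and $|h_{a'}(s)-h_a(s)|\le\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:forest}, $h_a(s)$ is a ratio of two sums of forest weights, and a forest has at most $N$ edges. This gives the first item.

For the second, choose a forest on $V$ with probability proportional to its $a$-weight. A forest that contains $(u,v)$ consists of that edge and a forest on $V\setminus\{u\}$ in which $v$ leads to $T$. By Proposition~\ref{prop:forest}, the edge chosen at $u$ is therefore $(u,v)$ with probability proportional to $a(u,v)g_u(v)$. Mark each edge $e$ of the forest independently with probability $1-a'(e)/a(e)$. Some edge is marked with probability at most $\Delta$. Conditioned on no mark, the forest is distributed in proportion to its $a'$-weight. So $a'$ has a forest of positive weight and is a network. The conditioning changes the probability that $s$ has root $\acc$ by at most $\Delta$.
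\end{proof}

We use one distribution both to choose vertices and to estimate sums. Its construction relies on the hitting property of expander walks~\cite{AKS87}: on a suitable explicit constant-degree graph, a random walk with $L$ vertices and a uniform start stays inside a given set of density at most $1/2$ with probability at most $2^{-\gamma L}$, for an absolute constant $\gamma>0$.

\begin{lemma}\label{lem:xi}
For every constant $c$ there are $L=O(\log N)$ and a random function $\xi:[N]\to\{1,2,4,\ldots,N\}$, computable in logspace from a seed of $O(\log N)$ bits, such that:
\begin{enumerate}
\item $\Pr[\xi(x)\ge z]\le L/z$ for all $x$ and all $z\ge1$.
\item $\Pr[\max_{x\in U}\xi(x)<|U|/6]\le N^{-c}$ for every nonempty $U\subseteq[N]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\varphi_1,\ldots,\varphi_L:[N]\to[N]$ from a pairwise independent family, with descriptions that form an expander walk. Let $\xi(x)$ be $N/\min_j\varphi_j(x)$, rounded down to a power of two. The first item is a union bound.

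The second item is trivial for $|U|\le6$. Otherwise, let $y=\lceil2N/|U|\rceil\le3N/|U|$. For one hash function, the number of $x\in U$ with $\varphi(x)\le y$ has mean at least $2$. By Chebyshev's inequality, it is zero with probability at most $1/2$. So for a suitable $L$, with probability at least $1-N^{-c}$ we have $\varphi_j(x)\le y$ for some $j$ and some $x\in U$. Then $\xi(x)\ge N/(2y)\ge|U|/6$.
\end{proof}

\begin{corollary}\label{cor:xi}
We have $\E[\xi(x)]\le L(1+\log N)$. For fixed $z_1,\ldots,z_N\ge0$, with probability at least $1-N^{-c}$,
\[
\sum_xz_x\le12\log N\cdot\max_x\xi(x)z_x.
\]
\end{corollary}
\begin{proof}
Each of the $1+\log N$ possible values of $\xi(x)$ contributes at most $L$ to its mean. For the second statement, let $Z=\sum_xz_x$. There is a $j$ such that the $j$ largest terms are all at least $Z/(2j\log N)$. Otherwise their sum would be less than $Z$, because $\sum_{j\le N}1/j\le2\log N$. Apply Lemma~\ref{lem:xi} to the indices of those $j$ terms.
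\end{proof}

\subsection{Short Matrix Powers from Reachability}

We begin with step (c). The entries of $A^k$ may be exponentially small, so they cannot be estimated by sampling directly. We use longest paths to rescale the problem first.

\begin{lemma}\label{lem:power}
For every constant $c$ there is an $\NL$-computable function that takes an $N\times N$ matrix $A$ of short numbers and a seed $\sigma$ of $O(k\log N)$ bits, and outputs a matrix $\tilde A$, with positive entries stored by their logarithms. For every $A$,
\[
\Pr_\sigma\big[\tilde A\approx_{N^{-c}}A^k\big]\ge1-N^{-c}.
\]
\end{lemma}
\begin{proof}
Let $c'=c+4$. Part of $\sigma$ specifies independent functions $\xi_1,\ldots,\xi_k$ from Lemma~\ref{lem:xi}, with constant $c'$. Round the positive entries of $A$ up to powers of two, obtaining $\bar A$ with $A\le\bar A\le2A$. Fix a row $u$. Let $W_0$ be the indicator vector of $u$, and set
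\[
W_t(v)=\max_x\,W_{t-1}(x)\,\xi_t(x)\,\bar A(x,v).
\]
Then $W_t(v)=0$ exactly when $A^t(u,v)=0$. Otherwise, $\log W_t(v)$ is the largest weight of a path in a layered graph with integer edge weights of magnitude $\poly(N)$. We can find it by reachability queries in a graph whose vertices record a layer, a vertex and the weight so far. So the table of all $W_t(v)$ is $\NL$-computable.

Let $\beta=12\log N$. We claim that with probability at least $1-N^{-c}/2$, for all $u$, $v$ and $t$,
\begin{align}
\sum_xW_{t-1}(x)A(x,v)&\le\beta\,W_t(v),\label{eq:local}\\
W_k(v)&\le N^{c'+1}A^k(u,v).\label{eq:global}
\end{align}
Since $\xi_t$ is independent of $W_{t-1}$, each case of \eqref{eq:local} fails with probability at most $N^{-c'}$, by Corollary~\ref{cor:xi}. Bounding the maximum over paths by the sum over paths gives
\[
\E[W_k(v)]\le\big(2L(1+\log N)\big)^kA^k(u,v)\le N\cdot A^k(u,v),
\]
because $k\le\sqrt{\log N}$. By Markov's inequality, each case of \eqref{eq:global} also fails with probability at most $N^{-c'}$. A union bound proves the claim.

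Assume both inequalities, and let $W_k(v)>0$. Consider a backward walk that starts at $v$ in layer $k$. From $y$ in layer $t$, it moves to $x$ in layer $t-1$ with probability
\[
\frac{W_{t-1}(x)A(x,y)}{\beta\,W_t(y)},
\]
and it dies with the remaining probability. This is well defined by \eqref{eq:local}. Along any path the factors $W_t$ telescope, so the walk reaches layer $0$ with probability
\[
p=\frac{A^k(u,v)}{\beta^kW_k(v)}\ge N^{-c'-2}.
\]
Here we used \eqref{eq:global} and $\beta^k\le N$. It now suffices to estimate $p$ with small inverse-polynomial \emph{additive} error.

Let $P$ be a large constant power of $N$. The rest of $\sigma$ specifies independent hash functions $\psi_1,\ldots,\psi_k:[P]\to[P]$, each from a pairwise independent family. Run $P$ walks one after another, where walk $i$ uses $\psi_t(i)$ for its step from layer $t$. To do so, replace each transition probability by a multiple of $1/P$ that is at most $2/P$ below it. This changes $p$ by at most $2kN/P$. The walks are pairwise independent. By Chebyshev's inequality, the fraction that survive is within $P^{-1/4}+2kN/P$ of $p$, except with probability $P^{-1/2}$. Output this fraction times $\beta^kW_k(v)$. For large enough $P$, a union bound over $u$ and $v$ finishes the proof.
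\end{proof}

\subsection{Skipping Small Traps}

Let $R\subseteq V$ contain each inner vertex with probability $1/\lambda$, pairwise independently. It is specified by a seed of $O(\log N)$ bits.

\begin{lemma}\label{lem:trap}
For a network $a$ with short weights and a choice of $R$, there are a network $Q$ on the same vertices, with row sums $1$, and a set of \emph{slow} inner vertices, such that:
\begin{enumerate}
\item $h_Q=h_a$, and each positive entry of $Q$ is at least $p_{\min}^k$, where $p_{\min}$ is the least positive transition probability of $a$.
\item Each inner vertex is slow with probability at most $8/\lambda$ over $R$.
\item If $u$ is not slow, then $\sum_{v\in R\cup T}Q(u,v)\ge1/(8k)$.
\item The slow vertices, and the entries of $Q$ to any inverse-polynomial relative error, can be computed in deterministic logspace.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an inner vertex $u$, and let $U_1=\{u\}$. Given $U_j$, let $\mu_j$ be the distribution of the first vertex outside $U_j$ on the walk from $u$. We use deterministic estimates of $\mu_j$ that are correct within a factor of $2$. For $j=1,\ldots,k$, let $v_j$ be the first inner vertex whose estimated mass under $\mu_j$ is at least $1/k$, and let $U_{j+1}=U_j\cup\{v_j\}$. If there is no such vertex, stop. This process does not depend on $R$.

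Look for the first $j\le k$ for which $\mu_j$ is defined and the estimate of $\mu_j(R\cup T)$ is at least $1/(4k)$. If there is one, let $Q(u,\cdot)=\mu_j$. Otherwise call $u$ slow and let $Q(u,\cdot)=\mu_1$. The third item follows at once. The walk in $Q$ is the walk in $a$ observed at an increasing sequence of stopping times, and each of its possible steps is realized by a path of at most $k$ edges. This gives the first item.

For the second item, note that $u$ is not slow if $\mu_j(R\cup T)\ge1/(2k)$ for some $j$. There are two cases.
\begin{itemize}
\item All of $v_1,\ldots,v_k$ are defined. They are distinct, and $\mu_j(v_j)\ge1/(2k)$. By Chebyshev's inequality, $R$ misses all of them with probability at most $\lambda/k=1/\lambda$.
\item The process stops at $j$. Then every inner vertex has $\mu_j$-mass at most $2/k$. So $\mu_j(R\cup T)$ has mean at least $1/\lambda$ and variance at most $2/(\lambda k)$. It is less than $1/(2\lambda)$ with probability at most $8\lambda/k=8/\lambda$.
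\end{itemize}

For the last item, we must store $U_j$ without listing its vertices. The distribution $\mu_j$ is a convex combination of the rows $a(y,\cdot)$ for $y\in U_j$, each restricted to the complement of $U_j$ and normalized. Hence $v_j$ has mass at least $1/(2k)$ in one of these rows. It is therefore among the $3k$ heaviest out-neighbors of some $y\in U_j$, with ties broken by index. Store the position of $y$ in the list $u,v_1,v_2,\ldots$ and the rank of $v_j$ among its out-neighbors. This takes $O(k\log k)=O(\log N)$ bits in total. Any vertex of $U_j$ can be recovered by following the stored ranks from $u$.

To compute $\mu_j(X)$ for a set $X$, merge the vertices outside $U_j$ into two, according to membership in $X$, and apply Proposition~\ref{prop:forest}. There are at most $(k+2)^k\le N$ forests, and the formula involves no subtraction.
\end{proof}

\subsection{Shrinking the Network}

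Take $\xi$ from Lemma~\ref{lem:xi} with $c=10$, independently of $R$. Let
\[
R'=\{x\in V:\xi(x)\ge\lambda L\},\qquad C=\{s\}\cup R\cup R'\cup\{\text{slow vertices}\},\qquad m=k^6.
\]
For the $Q$-walk $X_0,X_1,\ldots$, let $\tau$ be the first positive time at which it is in $C\cup T$. For $u\in C$ and $v\in(C\cup T)\setminus\{u\}$, define
\[
B(u,v)=\Pr[\tau\le m+1\text{ and }X_\tau=v\mid X_0=u].
\]
It is not enough to show that long excursions are unlikely, because the only way out of a set of vertices may itself be very unlikely. By Lemma~\ref{lem:perturb}, we must bound their probability conditioned on the walk never coming back.

\begin{lemma}\label{lem:shrink}
We have $\E|C\setminus\{s\}|\le(10/\lambda)\,|V\setminus\{s\}|$. With probability at least $1-2N^{-5}$, $B$ is a network with inner vertices $C$, and $|h_B(s)-h_a(s)|\le N^{-3}$.
\end{lemma}
\begin{proof}
A vertex lies in $R$, lies in $R'$, or is slow with probability at most $1/\lambda$, $1/\lambda$ and $8/\lambda$, respectively. This gives the first statement. Now fix $R$, and hence $Q$.

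Define $B_\infty$ like $B$, but with no bound on $\tau$. Its walk is the $Q$-walk watched on $C\cup T$, with consecutive repetitions merged. So it is a network, and on $C\cup T$ it has the same functions $h$ and $g_u$ as $Q$. Let $\Pr_u^*$ denote the law of the $Q$-walk from $u$ conditioned on never returning to $u$. This law does not depend on $\xi$. For the pair $B\le B_\infty$, the quantity in Lemma~\ref{lem:perturb} is
\[
\Delta=\sum_{u\in C}\Pr\nolimits_u^*[\tau>m+1].
\]

Let $d=6\lambda L$ and $\rho=80k\log N+1$. Since $\log N<16k^2$, we have $d\rho=O(k^{11/2})$, which is at most $m$ for large $N$. If $\tau>m+1$, one of the following two events occurs.
\begin{itemize}
\item \emph{The walk visits at least $d$ distinct inner vertices after time $0$, and none of the first $d$ is in $R'$.} For each fixed trajectory, this has probability at most $N^{-10}$ over $\xi$, by Lemma~\ref{lem:xi}.
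\item \emph{Some $x\in V\setminus C$ is visited at least $\rho$ times before $\tau$.} Fix $\xi$ and $x$. Let $\alpha$ be the unconditioned probability that the walk from $u$ visits $x$ before $\tau$. Let $\ell$ be the probability that the walk from $x$ returns to $x$ before it visits $C\cup T$. As $x$ is not slow, $\ell\le1-1/(8k)$. By the strong Markov property, the walk makes $\rho$ such visits and never returns to $u$ with probability $\alpha\ell^{\rho-1}g_u(x)$. It never returns to $u$ with probability at least $\alpha g_u(x)$. So the conditional probability is at most $\ell^{\rho-1}\le N^{-10}$.
\end{itemize}
Summing over $u$ and $x$ gives $\E[\Delta]\le2N^{-8}$. By Markov's inequality, $\Delta\le N^{-3}$ except with probability $2N^{-5}$. Apply Lemma~\ref{lem:perturb}.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:nspace}]
Turn $G$ into a network and approximate its weights by short numbers, to within a factor $2^{2/M}$. Then perform $r=\lceil4\log N/\log\lambda\rceil$ rounds. Each round uses fresh seeds for $R$ and $\xi$.

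\medskip\noindent\emph{One round.} Let $A$ be the transition matrix of $Q$ with every vertex of $C\cup T$ made absorbing. Then $B(u,v)=(QA^m)(u,v)$. By Lemma~\ref{lem:trap}, we can compute short matrices $\tilde Q\approx_{2/M}Q$ and $A_0\approx_{2/M}A$.

For a multiple $\omega\in[0,1)$ of $N^{-8}$, let $[z]_\omega=2^{\lfloor M\log z+\omega\rfloor/M}$ and $[0]_\omega=0$. With fresh uniform shifts $\omega_1,\ldots,\omega_6$, the \emph{ideal} round forms
\[
A_j=[A_{j-1}^k]_{\omega_j}\qquad(j=1,\ldots,6),
\]
rounding entrywise. It then outputs short approximations $\tilde B$ of the required entries of $\tilde QA_6$. Each powering turns an error exponent $\delta$ into at most $k\delta+1/M$, so $\tilde B\approx_{4m/M}B$. By Lemmas~\ref{lem:perturb} and~\ref{lem:shrink}, except with probability $2N^{-5}$, the round outputs a network whose value $h(s)$ differs from the previous one by at most $2N^{-3}$.

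If the positive weights entering a round lie in $[2^{-b},2^b]$ with $b\ge\log N$, then $p_{\min}\ge2^{-3b}$. By Lemma~\ref{lem:trap}, the positive entries of all matrices in the round then lie in $[2^{-k^8b},2^{k^8b}]$. Since $k^{8r}\le N^{64}\lambda^{16}$, they remain in the range of short numbers through all $r$ rounds.

\medskip\noindent\emph{All rounds.} As long as no round has failed, each round multiplies the expected number of inner vertices other than $s$ by at most $10/\lambda\le\lambda^{-1/2}$. So the probability that no round fails and such a vertex survives is at most $N\lambda^{-r/2}\le1/N$. When only $s$ is left, we read off $h(s)$ from its two out-edges and output a multiple of $N^{-2}$ within $N^{-2}$ of it. Thus the ideal algorithm is within $1/N$ of $h(G)$, except with probability $1/N+2rN^{-5}$.

\medskip\noindent\emph{Sharing the long seed.} The \emph{actual} algorithm replaces each exact power $A_{j-1}^k$ by the estimate of Lemma~\ref{lem:power} with $c=13$, before rounding. It uses the same seed $\sigma$ all $6r$ times. The matrices of the ideal algorithm do not depend on $\sigma$, and each shift is independent of the matrix that it rounds. Consider one powering, applied to its ideal input. If the estimate is accurate, it gives $M\log z$ to within $N^{-8}$ for every positive entry $z$. The two roundings of $z$ then differ for at most three of the $N^8$ shifts. So this powering gives a result different from the ideal one with probability at most $N^{-13}+3N^2/N^8\le N^{-5}$. By a union bound, the two algorithms agree except with probability $6rN^{-5}$. In particular, the actual output is within $1/N$ of $h(G)$ for more than half of the random strings.

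\medskip\noindent\emph{Space.} Let any step return a default value when its input is malformed or its result is out of range. For a fixed random string, the actual algorithm is then a chain of $O(r)$ total $\NL$-computable functions. It runs in nondeterministic space $O(r\log N)$. The random string has $O((r+k)\log N)$ bits. Enumerate all such strings, and find the median output by counting, for each multiple of $N^{-2}$, how many outputs are at most that value. The median is within $1/N$ of $h(G)$. The total space is
\[
O((r+k)\log N)=O(\log^2N/\log\log N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
The configuration graph of a machine that uses space $O(S)$ has size $2^{O(S)}$ and can be produced in space $O(S)$. Apply Theorem~\ref{thm:nspace} to it, and accept if the result is at least $1/2$.
\end{proof}

\end{document}
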